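\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vbeta}{\boldsymbol{\beta}}
\newcommand{\hbeta}{\hat{\boldsymbol{\beta}}}
\newcommand{\vtheta}{{\boldsymbol{\theta}}}
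\newcommand{\htheta}{{\hat{\boldsymbol{\theta}}}}
\newcommand{\hmu}{\hat{\boldsymbol{\mu}}}
\newcommand{\muQ}{\hat{\boldsymbol{\mu}}^{\mathrm{Q}}}
\newcommand{\hs}{\hat\sigma^2}
\newcommand{\en}[1]{\lvert #1\rvert_2}
\newcommand{\sn}[1]{\lVert #1\rVert}

\title{A short proof of the oracle inequalities\\ for aggregation of supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed design regression with subgaussian noise, Bellec (2016) proved two
oracle inequalities over an arbitrary data-driven collection of supports: a sharp
one for $Q$-aggregation and one with leading constant $3$ for penalized selection.
We give a short, self-contained proof of both, for the same estimators, under the
same assumptions and with smaller constants. Its only probabilistic step bounds the
projection of the noise on the span of two supports, by one application of
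Markov's inequality. The argument also shows that Lasso estimators can be
aggregated without being refitted.
\end{abstract}

\section{Introduction}

Suppose that we observe $\vy=\vmu+\vxi$, where $\vmu\in\R^n$ is an unknown mean and
the noise satisfies, for some $\sigma>0$,
\begin{equation}
  \label{eq:noise}
  \E\exp(\vv^\top\vxi)\le\exp\bigl(\sigma^2\en{\vv}^2/2\bigr)
  \qquad\text{for all }\vv\in\R^n.
\end{equation}
Here $\en{\cdot}$ is the Euclidean norm, and losses are measured by
$\sn{\cdot}^2=\en{\cdot}^2/n$. Let $\X$ be a deterministic $n\times p$ matrix.
A \emph{support} is a set $T\subset\{1,\dots,p\}$. We write $V_T$ for the span of the
columns of $\X$ indexed by $T$ and $\Pi_T$ for the orthogonal projector onto $V_T$.

Given a collection $\hat F$ of supports, which may depend on $\vy$ in any way,
\citet[Theorem~1]{bellec2016} showed that two estimators predict almost as well
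as the best of the vectors $\Pi_T\vmu$, $T\in\hat F$. One selects a support by
penalized least squares and has leading constant $3$. The other is a convex
combination obtained by $Q$-aggregation \citep{rigollet2012kl,dai2012} and has
leading constant $1$.

The original proof treats the two estimators separately. For each of them, the
stochastic error is split into a quadratic form in $\vxi$ and a linear form whose
coefficients depend on $\vmu$. The quadratic form is controlled by the tail
inequality of \citet{hsu2012}. The linear form is controlled by a Chernoff bound,
which in the sharp case also requires an operator norm estimate. Each estimator
then has its own union bound. The same splitting underlies the analysis of general
affine estimators in \citet{bellec2018}. More recent work concerns other questions,
such as convex and linear aggregation \citep{peng2026} or the construction of
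candidate models with a validation sample \citep{cui2026}, and we know of no
later proof of this theorem. This leads to the following question.

\begin{problem}[One event for both estimators]
  \label{problem:event}
  Find a single elementary bound on the noise, free of $\vmu$ and $\hat F$, from
  which both oracle inequalities follow deterministically.
\end{problem}

Our answer is a bound on $\en{\Pi_{S\cup T}\vxi}$ for all pairs of supports.
Projecting the noise on the sum of two models is a classical device in model
selection, where it gives leading constants larger than $1$; see
\citet{birge2001} and, for unions of supports,
\citet[proofs of Theorems~2.14 and~3.4]{rigollet2023}. The observation of this note
is that the device also yields the sharp inequality. Indeed, the stochastic error
of $Q$-aggregation has the form $2\vxi^\top\vv-\frac12\en{\vv}^2$ with
$\vv=\Pi_S\vy-\Pi_T\vy$, and
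\begin{equation}
  \label{eq:idea}
  2\vxi^\top\vv-\tfrac12\en{\vv}^2
  \le 2\en{\Pi_{S\cup T}\vxi}\,\en{\vv}-\tfrac12\en{\vv}^2
  \le 2\en{\Pi_{S\cup T}\vxi}^2
  \qquad\text{for all }\vv\in V_{S\cup T}.
\end{equation}
The way in which $\vv$ depends on $\vmu$ and $\vxi$ is thus irrelevant, and
there is nothing to split.

The note contains the following results.
\begin{itemize}
  \item Section~\ref{s:supports} states the theorem of \citet{bellec2016} with the
        constants given by our solution to Problem~\ref{problem:event}.
  \item Section~\ref{s:lasso} recovers the guarantee along the Lasso path and shows
        that least squares refitting can be omitted.
\end{itemize}
The theorem is proved in the appendix, without appeal to any result of the
papers cited.

\section{Oracle inequalities for a data-driven family of supports}
\label{s:supports}

We first recall the two estimators of \citet{bellec2016}. Both use the prior of
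\citet{rigollet2012sparse},
\[
  \pi_T\coloneqq\frac{e^{-|T|}}{H_p\binom{p}{|T|}},
  \qquad H_p\coloneqq\sum_{k=0}^p e^{-k},
  \qquad \ell_T\coloneqq\log\frac1{\pi_T}.
\]
Put $\psi(k)\coloneqq k\log\bigl(ep/\max(k,1)\bigr)$. Since $1<H_p<e/(e-1)<\sqrt e$,
and since $k$ and $\log\binom pk$ are both at most $\psi(k)$ for $0\le k\le p$,
\begin{equation}
  \label{eq:ell}
  0\le\ell_T\le\tfrac12+2\psi(|T|).
\end{equation}

Let $\hat F$ be a nonempty collection of supports and let $\hs$ be an estimate of
$\sigma^2$. The selection estimator is $\Pi_{\hat T}\vy$, where $\hat T$ is any
minimizer over $\hat F$ of
\[
  \Crit(S)\coloneqq\en{\vy-\Pi_S\vy}^2+18\hs\ell_S.
\]
For a probability vector $\vtheta=(\theta_S)_{S\in\hat F}$, set
$\hmu_\vtheta\coloneqq\sum_{S\in\hat F}\theta_S\Pi_S\vy$. The $Q$-aggregate is
$\muQ\coloneqq\hmu_\htheta$, where $\htheta$ is any minimizer over such vectors of
\begin{equation}
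  \label{eq:Q}
  Q(\vtheta)\coloneqq\en{\hmu_\vtheta-\vy}^2
  +\frac12\sum_{S\in\hat F}\theta_S\en{\Pi_S\vy-\hmu_\vtheta}^2
  +26\hs\sum_{S\in\hat F}\theta_S\ell_S.
\end{equation}

\begin{theorem}
  \label{thm:main}
  Suppose that \eqref{eq:noise} holds. The mean $\vmu$, the matrix $\X$, the
  data-driven collection $\hat F$ and the real valued estimator $\hs$ are arbitrary.
  Set $\delta\coloneqq\PP(\hs<\sigma^2)$. For each $x>0$, there is an event of
  probability greater than $1-\delta-2e^{-x}$ on which both
  \begin{equation}
    \label{eq:sharp}
    \sn{\muQ-\vmu}^2
    \le\min_{T\in\hat F}\Bigl(\sn{\Pi_T\vmu-\vmu}^2
      +\frac{\hs}{n}\bigl(19+76\,\psi(|T|)\bigr)\Bigr)
      +\frac{12\sigma^2x}{n}
  \end{equation}
  and
  \begin{equation}
    \label{eq:select}
    \sn{\Pi_{\hat T}\vy-\vmu}^2
    \le\min_{T\in\hat F}\Bigl(3\sn{\Pi_T\vmu-\vmu}^2
      +\frac{\hs}{n}\bigl(25.5+102\,\psi(|T|)\bigr)\Bigr)
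      +\frac{24\sigma^2x}{n}.
  \end{equation}
\end{theorem}

Theorem~1 of \citet{bellec2016} asserts each inequality separately, with the same
probability, with $(24,96,22)$ in place of $(19,76,12)$ and with $(26,104,28)$ in
place of $(25.5,102,24)$. As $\hs\ge\sigma^2>0$ on our event, that theorem follows
in full.

The proof consists of one lemma on the noise and a few lines of algebra for each
estimator, and several of its ingredients are borrowed.
Inequality \eqref{eq:basic} is the usual optimality inequality of $Q$-aggregation,
cf.\ \citet{dai2012,dai2014}, \citet[Proposition~3.2]{bellec2018} and
\citet[Lemma~1]{bellec2016}; we derive it from a polynomial in one variable.
The proof of \eqref{eq:select} is the standard argument for BIC
\citep[Theorem~3.4]{rigollet2023}, with weights chosen to reach the stated
constants. The auxiliary Gaussian vector in Lemma~\ref{lemma:noise} is a well known
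trick, also used by \citet{hsu2012}. What we add is the use of \eqref{eq:idea}.
It replaces the stochastic analysis of $Q$-aggregation
\citep[Lemma~2]{bellec2016} by the bound that the selection estimator needs anyway.

\section{Aggregation of Lasso estimators}
\label{s:lasso}

For $\vbeta\in\R^p$, let $\supp(\vbeta)=\{k:\beta_k\ne0\}$ and
$|\vbeta|_0=|\supp(\vbeta)|$. Consider a family $(\hbeta_j)_{j\in\hat J}$ of
estimators in $\R^p$, whose index set may depend on the data. The main example is
the Lasso path, where $\hat J=(0,\infty)$ and $\hbeta_\lambda$ minimizes
$\frac12\sn{\vy-\X\vbeta}^2+\lambda\sum_k|\beta_k|$. Corollary~1 and Theorem~2 of
\citet{bellec2016} now take the following form.

\begin{corollary}
  In Theorem~\ref{thm:main}, take $\hat F=\{\supp(\hbeta_j):j\in\hat J\}$. With
  probability greater than $1-\delta-2e^{-x}$,
  \[
    \sn{\muQ-\vmu}^2
    \le\inf_{j\in\hat J}\Bigl(\sn{\X\hbeta_j-\vmu}^2
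      +\frac{\hs}{n}\bigl(19+76\,\psi(|\hbeta_j|_0)\bigr)\Bigr)
      +\frac{12\sigma^2x}{n}.
  \]
\end{corollary}

\begin{proof}
  If $T=\supp(\hbeta_j)$, then $\X\hbeta_j\in V_T$, so that
  $\sn{\Pi_T\vmu-\vmu}\le\sn{\X\hbeta_j-\vmu}$.
\end{proof}

The estimator $\muQ$ keeps only the support of each $\hbeta_j$ and refits it by
least squares. Because \eqref{eq:idea} holds for every vector of $V_{S\cup T}$, one may
also combine the original fits. Related procedures for Gaussian noise are the
selection rule of \citet{baraud2014} and the $Q$-aggregate based on Stein's
unbiased risk estimate in \citet{belleczhang2021}.

\begin{proposition}
  In the setting of Theorem~\ref{thm:main}, let $\hat J$ be finite and nonempty.
  Define $\tilde{\vmu}$ like $\muQ$, with weights indexed by $j\in\hat J$ and with
  $\X\hbeta_j$ and $\ell_{\supp(\hbeta_j)}$ in place of $\Pi_S\vy$ and $\ell_S$.
  With probability greater than $1-\delta-2e^{-x}$,
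  \[
    \sn{\tilde{\vmu}-\vmu}^2
    \le\min_{k\in\hat J}\Bigl(\sn{\X\hbeta_k-\vmu}^2
      +\frac{\hs}{n}\bigl(17+68\,\psi(|\hbeta_k|_0)\bigr)\Bigr)
      +\frac{8\sigma^2x}{n}.
  \]
\end{proposition}

\begin{proof}
  Write $T_j=\supp(\hbeta_j)$ and fix $k$. The derivation of \eqref{eq:basic} below
  uses no property of the vectors being combined, and
  $\X\hbeta_j-\X\hbeta_k\in V_{T_j\cup T_k}$. Together with \eqref{eq:idea}, it gives
  \[
    \en{\tilde{\vmu}-\vmu}^2\le\en{\X\hbeta_k-\vmu}^2
    +\sum_{j\in\hat J}\hat\theta_j
     \Bigl(2\en{\Pi_{T_j\cup T_k}\vxi}^2+26\hs(\ell_{T_k}-\ell_{T_j})\Bigr).
  \]
  On the event where \eqref{eq:event} holds, the sum is at most
  $34\hs\ell_{T_k}+8\sigma^2x$. Now use \eqref{eq:ell}.
\end{proof}

\section{Concluding remarks}

Both oracle inequalities rest on the same fact: a comparison between two supports
involves only the part of the noise that lies in their joint span. Bounding this
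part by its norm costs a term proportional to the dimension of the span. The cost
is harmless here, since the penalty already satisfies $\ell_T\ge|T|$. For general
affine estimators, whose rank can be large, the argument does not give the
dimension-free remainder of \citet{bellec2018}.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

We work on the intersection of $\{\hs\ge\sigma^2\}$ with the event of
Lemma~\ref{lemma:noise}, which has probability greater than $1-\delta-2e^{-x}$.
The rest of the argument is deterministic. Fix $T\in\hat F$ and put
$b\coloneqq\en{\Pi_T\vmu-\vmu}$ and $r_S\coloneqq\en{\Pi_{S\cup T}\vxi}$. For every
support $S$,
\begin{equation}
  \label{eq:event}
  r_S^2\le4\hs(\ell_S+\ell_T)+4\sigma^2x.
\end{equation}

\begin{proof}[Proof of \eqref{eq:sharp}]
  All sums are over $S\in\hat F$. Let $\vd_S\coloneqq\Pi_S\vy-\Pi_T\vy$ and
  $\vd\coloneqq\sum\hat\theta_S\vd_S=\muQ-\Pi_T\vy$. Consider the weights
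  $t\htheta+(1-t)\ve_T$, $t\in[0,1]$, where $\ve_T$ is the point mass at $T$.
  The first sum in \eqref{eq:Q} is the variance of the $\vd_S$ under these weights,
  which equals $t\sum\hat\theta_S\en{\vd_S}^2-t^2\en{\vd}^2$ because $\vd_T=0$. Hence
  \[
    Q\bigl(t\htheta+(1-t)\ve_T\bigr)
    =Q(\ve_T)+\frac{t^2}{2}\en{\vd}^2+2t\,\vd^\top(\Pi_T\vy-\vy)
     +t\sum\hat\theta_S\Bigl(\tfrac12\en{\vd_S}^2+26\hs(\ell_S-\ell_T)\Bigr).
  \]
  This polynomial attains its minimum over $[0,1]$ at $t=1$, so its derivative
  there is nonpositive. Subtracting this derivative from the right-hand side of the
  identity
  \[
    \en{\muQ-\vmu}^2
    =\en{\Pi_T\vy-\vmu}^2+\en{\vd}^2+2\vd^\top(\Pi_T\vy-\vy)+2\vxi^\top\vd
  \]
  gives
  \begin{equation}
    \label{eq:basic}
    \en{\muQ-\vmu}^2\le\en{\Pi_T\vy-\vmu}^2
    +\sum\hat\theta_S\Bigl(2\vxi^\top\vd_S-\tfrac12\en{\vd_S}^2
       +26\hs(\ell_T-\ell_S)\Bigr).
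  \end{equation}
  For every $S$ we have $2\vxi^\top\vd_S-\frac12\en{\vd_S}^2\le2r_S^2$ by
  \eqref{eq:idea}, and
  $\en{\Pi_T\vy-\vmu}^2=b^2+\en{\Pi_T\vxi}^2\le b^2+r_S^2$ by Pythagoras' theorem.
  With \eqref{eq:event} and $\ell_S\ge0$, we obtain
  \[
    \en{\muQ-\vmu}^2
    \le b^2+\sum\hat\theta_S\bigl(3r_S^2+26\hs(\ell_T-\ell_S)\bigr)
    \le b^2+38\hs\ell_T+12\sigma^2x.
  \]
  Apply \eqref{eq:ell} and divide by $n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:select}]
  Let $S=\hat T$ and $a\coloneqq\en{\Pi_S\vy-\vmu}$. We have
  $\Crit(S)\le\Crit(T)\le\en{\vy-\Pi_T\vmu}^2+18\hs\ell_T$.
  The vector $\Pi_S\vy-\Pi_T\vmu$ lies in $V_{S\cup T}$ and has norm at most $a+b$,
  so expanding the squares yields
  \[
    a^2-b^2-18\hs(\ell_T-\ell_S)
    \le2\vxi^\top(\Pi_S\vy-\Pi_T\vmu)
    \le2r_S(a+b)
    \le\bigl(\tfrac13a^2+3r_S^2\bigr)+\bigl(b^2+r_S^2\bigr).
  \]
  Rearranging, and using \eqref{eq:event} and $\ell_S\ge0$,
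  \[
    a^2\le3b^2+6r_S^2+27\hs(\ell_T-\ell_S)\le3b^2+51\hs\ell_T+24\sigma^2x.
  \]
  Apply \eqref{eq:ell} and divide by $n$.
\end{proof}

\section{Technical lemma}

\begin{lemma}
  \label{lemma:noise}
  Suppose that \eqref{eq:noise} holds and let $x>0$. With probability greater than
  $1-2e^{-x}$,
  \[
    \en{\Pi_{S\cup T}\vxi}^2\le4\sigma^2(\ell_S+\ell_T+x)
    \qquad\text{for all }S,T\subset\{1,\dots,p\}.
  \]
\end{lemma}

\begin{proof}
  Let $P$ be a deterministic orthogonal projector of rank $m$ and let
  $\vg\sim\mathcal N(0,I_n)$ be independent of $\vxi$. By Fubini's theorem and
  \eqref{eq:noise},
  \[
    \E\exp\frac{\en{P\vxi}^2}{4\sigma^2}
    =\E\exp\frac{\vg^\top P\vxi}{\sigma\sqrt2}
    \le\E\exp\frac{\en{P\vg}^2}{4}=2^{m/2}.
  \]
  As $\Pi_{S\cup T}$ has rank at most $|S|+|T|$, the random variable
  $W\coloneqq\sum_{S,T}\pi_S\pi_T\exp\bigl(\en{\Pi_{S\cup T}\vxi}^2/(4\sigma^2)\bigr)$
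  satisfies
  \[
    \sqrt{\E W}\le\sum_S\pi_S2^{|S|/2}
    =\frac1{H_p}\sum_{k=0}^p\Bigl(\frac{\sqrt2}{e}\Bigr)^k
    =\frac{e-1}{e-\sqrt2}\cdot\frac{1-(\sqrt2/e)^{p+1}}{1-(1/e)^{p+1}}
    <\sqrt2,
  \]
  the first factor being less than $1.32$ and the second less than $1$.
  Markov's inequality gives $\PP(W>e^x)<2e^{-x}$. When $W\le e^x$, each term of $W$
  is at most $e^x$, which is the claim.
\end{proof}

\end{document}
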